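# The supremum of Brownian local times on Besov and Orlicz–Sobolev curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L^f$ be the local time that Brownian motion accumulates on a curve $f:[0,1]\to\mathbb R$. We show that the supremum of $L^f$ over the unit ball of the Besov space $B^s_{p,q}$ is finite if and only if $s>\frac12+\frac1{2p}$, or $s=\frac12+\frac1{2p}$ and $q\le\frac12$. In the other critical cases we find the rate of divergence. We also show that the supremum over curves with $\int\Phi(|f'|)\le1$ is finite if and only if $\int^\infty\sqrt{\log x}\,dx/\Phi(x)<\infty$.

## 1. Introduction

Let $W$ be a real Brownian motion started at $0$. For continuous $f:[0,1]\to\mathbb R$ put
$$D^f_t(\varepsilon)=\frac1{2\varepsilon}\int_0^t\mathbf 1_{\{|W_u-f(u)|<\varepsilon\}}\,du,\qquad L^f_t=\lim_{\varepsilon\to0}D^f_t(\varepsilon),$$
whenever the limit exists. We omit $t$ when $t=1$, and write $\|f\|$ for the supremum norm.

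Bass and Burdzy (2001) stated that the supremum of $L^f$ over the unit ball of $\alpha$-Hölder functions is finite for $\alpha>\frac12$ and infinite for $\alpha<\frac12$. An erratum (2002) reduced the range of finiteness to $\alpha>\frac56$, and Bass and Burdzy (2023) restored the full range.

A Hölder condition restricts the curve at all times. An integral condition lets the curve put all its roughness on the sparse set where it meets $W$.

**Question 1.1.** *Under which integral conditions on $f$ does the supremum remain finite?*

We answer this for two standard scales of spaces. Let $1\le p\le\infty$, and suppose either that $0<s<1$ and $0<q\le\infty$, or that $s=1$ and $q=\infty$. Set
$$\omega_p(f,\delta)=\sup_{0<u\le\delta}\|f(\cdot+u)-f\|_{L^p[0,1-u]},\qquad [f]_{s,p,q}=\big\|\big(4^{ks}\omega_p(f,4^{-k})\big)_{k\ge0}\big\|_{\ell^q},$$
$$\mathcal B^s_{p,q}=\{f\text{ continuous}:\ \|f\|\le1,\ [f]_{s,p,q}\le1\},\qquad s_p=\frac12+\frac1{2p}.$$
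The bound on $[f]_{s,p,q}$ could be any positive constant. Hölder balls correspond to $p=q=\infty$. The class $\mathcal B^1_{1,\infty}$ consists of the continuous $f$ with $\|f\|\le1$ and total variation at most $1$.

**Theorem 1.2.** *The supremum of $L^f$ over $\mathcal B^s_{p,q}$ is a.s. finite if $s>s_p$, or if $s=s_p$ and $q\le\frac12$. In all other cases it is a.s. infinite.*

In the finite cases, $L^f$ exists for all $f$ in the class outside one null set. In the infinite cases, the supremum is taken over the Lipschitz members of the class, for which $L^f$ again exists simultaneously.

For example, $\|f'\|_{L^p}\le1$ suffices for every $p>1$, although this only gives the Hölder exponent $1-1/p$. The unit ball of $H^s$ has a finite supremum exactly when $s>\frac34$.

On the critical line we can say more. Write $\asymp$ when the ratio of the two sides a.s. stays between two positive finite random constants as $\varepsilon\to0$.

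**Theorem 1.3.** *Let $s=s_p$ and $q>\frac12$, and let $D^*(\varepsilon)=\sup\{D^f(\varepsilon):f\in\mathcal B^s_{p,q}\}$. Then*
$$\begin{aligned}
D^*(\varepsilon)&\asymp(\log1/\varepsilon)^{2p-p/q}&&\text{if }1<p<\infty,\\
D^*(\varepsilon)&\asymp(\log1/\varepsilon)^{3/2}&&\text{if }p=1,\\
\log D^*(\varepsilon)&\asymp(\log1/\varepsilon)^{1-1/(2q)}&&\text{if }p=\infty.
\end{aligned}$$

We do not know whether these ratios converge.

Theorem 1.2 leaves a gap between $f'\in L^1$ and $f'\in L^p$ with $p>1$. To close it, let $\Phi(0)=0$ and let $\Phi(x)/x$ be positive, finite and nondecreasing on $(0,\infty)$. Let $\mathcal O_\Phi$ be the class of absolutely continuous $f$ with $\|f\|\le1$ and $\int_0^1\Phi(|f'|)\le1$.

**Theorem 1.4.** *The supremum of $L^f$ over $\mathcal O_\Phi$ is a.s. finite if*
$$\int_2^\infty\frac{\sqrt{\log x}}{\Phi(x)}\,dx<\infty,\tag{1.1}$$
*and a.s. infinite otherwise.*

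Thus a bound on $\int|f'|\log^\gamma(e+|f'|)$ suffices if and only if $\gamma>\frac32$. The formal statements are Theorems 3.3, 3.5, 4.2 and 5.4.

Counting the rectangles that meet both graphs is the idea of Bass and Burdzy. Angel, Balka and Peres (2017) combined such a count with a variation bound to study increasing subsequences of random walks. Their logarithmic lower bound is a discrete precursor of the divergence at $p=1$. For related results on dimension, see Balka and Peres (2014) and Angel, Balka, Máthé and Peres (2018).

The earlier counts lose an unbounded factor. We avoid this by a union bound over trees, similar to the one used for lattice animals by Cox, Gandolfi, Griffin and Kesten (1993). Our Riemann sums are a variant of those in nonlinear Young integration; see Catellier and Gubinelli (2016). The power $\frac34$ in Sections 4 and 5, and the successive bending of polygonal curves that produces it, go back to Leighton and Shor (1989); see also Otto, Palmieri and Wagner (2025). Section 5 uses the branching description of crossings in Knight (1963).

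Section 2 contains local estimates and the bound for trees. Section 3 treats Besov balls. Sections 4 and 5 give the upper and lower bounds for curves of bounded variation.

The letter $c$ denotes positive deterministic constants that may change from line to line. In statements about a class of curves they may depend on the class. The letter $C$ denotes a.s. finite random constants that do not depend on $f$.

## 2. Preliminaries

Let $\mathcal D_k$ be the set of intervals $[i4^{-k},(i+1)4^{-k}]\subset[0,1]$. For $I\in\mathcal D_k$ let $h_I=2^{-k}$, let $t_I$ be its left endpoint, and let $I'\in\mathcal D_{k-1}$ be its parent. Let $(\mathcal F_t)$ be the Brownian filtration, and let $\ell^x(I)$ be the ordinary local time at $x$ accumulated during $I$.

If $g$ is continuous, adapted and of bounded variation, $L^g$ denotes the semimartingale local time of $W-g$ at $0$. By Tanaka's formula,
$$L^g[t,u]=|W_u-g_u|-|W_t-g_t|-\int_t^u\operatorname{sgn}(W-g)\,d(W-g).\tag{2.1}$$
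For Lipschitz $g$ this agrees a.s. with the definition above (Revuz and Yor (1994), Section VI.1).

We use the John–Nirenberg inequality in the following form; see Bass (1995), Theorem I.6.11. Let $Y$ be continuous and adapted, with $\mathbb E[|Y_u-Y_\sigma|\mid\mathcal F_\sigma]\le\gamma$ for all stopping times $\sigma\in[t,u]$. Then, for absolute constants $c_1,c_2$,
$$\mathbb E\Big[\exp\Big(c_1\sup_{[t,u]}|Y-Y_t|/\gamma\Big)\,\Big|\,\mathcal F_t\Big]\le c_2.\tag{2.2}$$

Call a variable $\xi\ge0$ *controlled on $I$* if it is determined by the path up to the right endpoint of $I$, and $\mathbb E[e^{c_1\xi}\mid\mathcal F_{t_I}]\le c_2$ for some absolute constants $c_1,c_2$.

**Lemma 2.1.** *Let $I\in\mathcal D_k$, $h=h_I$, $m\ge1$, $\tau>0$ and $|y-y'|\le24\tau$. Put*
$$\kappa=\sup\{|\ell^x[t_I,t]-\ell^{x'}[t_I,t]|:\ t\in I,\ x,x'\in[y-4\tau,y+4\tau]\}.$$
*Let $\nu$ be the number of $J\in\mathcal D_{k+m}$ with $J\subset I$ and $\inf_J|W-y|\le3h_J$. There is an absolute constant $c_*$ such that*
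$$\frac{\ell^y(I)}h,\qquad\frac\kappa{\sqrt{h\tau}},\qquad\frac{(\ell^y(I)-2\ell^{y'}(I))_+}\tau,\qquad\big(\nu-c_*2^{k+m}\ell^y(I)\big)_+$$
*are controlled on $I$. In particular, the constants do not depend on $m$.*

**Proof.** The conditional mean of the remaining local time at any level is at most $ch$. So (2.2) handles the first variable.

By (2.1) and the occupation formula, (2.2) applies to $\ell^x-\ell^{x'}$ with $\gamma=c\sqrt{h|x-x'|}$. Dyadic chaining in $x$, in the exponential Orlicz norm, then handles the second variable, since $\sum i2^{-i/2}<\infty$.

For the third, consider the alternating passages between $y$ and $y'$. The local times accumulated at the starting levels of these passages are $2|y-y'|$ times independent standard exponentials $e_1,e_1',e_2,\dots$. Hence
$$\ell^y(I)-2\ell^{y'}(I)\le2|y-y'|\sup_{j\ge0}\Big(\sum_{i\le j+1}e_i-2\sum_{i\le j}e'_i\Big),$$
and the supremum has an exponential tail.

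For the fourth, let $\bar h=2^{-m}h$. Let $\sigma_1$ be the first time after $t_I$ at which $|W-y|\le3\bar h$, and $\sigma_{i+1}$ the first such time after $\sigma_i+\bar h^2$. Given $\mathcal F_{\sigma_i}$, the event $\{\ell^y[\sigma_i,\sigma_i+\bar h^2]\ge\bar h\}$ has probability at least $c$. Let $B_j$ count these events for $i\le j$. For small $c$, the process $\exp(cj-B_j)$ is a supermartingale, so $\sup_j(cj-B_j)$ has an exponential tail. If exactly $j+1$ of the $\sigma_i$ lie in $I$, then $\nu\le3(j+1)$ and $B_j\le\ell^y(I)/\bar h$. The claim follows. ∎

**Lemma 2.2.** *Let $g,\tilde g$ be continuous adapted processes of bounded variation on $I$. Let $y\in\mathbb R$, $0<\tau\le\alpha$ and $w>0$. There is a variable $\eta$, controlled on $I$, such that*
$$|L^g(I)-L^{\tilde g}(I)|\le6\tau+\eta\min(\sqrt{\alpha w},h_I)$$
*on the event that the following three conditions hold:*

1. *$\ell^y(I)\le\alpha$;*
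2. *both curves stay within $\tau$ of $y$ and have variation at most $\tau$ on $I$;*
3. *$|g-\tilde g|\le w$ on $I$.*

**Proof.** We may assume $w\le2\tau$. Let $\zeta$ be the infimum of the $t\in I$ for which a condition fails on $[t_I,t]$, or the right endpoint of $I$ if there is no such $t$. Put
$$M_t=\int_{t_I}^{t\wedge\zeta}\big(\operatorname{sgn}(W-g)-\operatorname{sgn}(W-\tilde g)\big)\,dW.$$
On the given event, (2.1) bounds the difference of local times by $6\tau+\sup|M|$.

Let $\sigma\le\zeta$ be a stopping time and $|x|\le w$. Comparing (2.1) for $g+x$ with (2.1) for the constant $y$ gives $\mathbb E[L^{g+x}[\sigma,\zeta]\mid\mathcal F_\sigma]\le\alpha+c\tau\le c\alpha$. The integrand of $M$ vanishes unless $|W-g|\le w$. By the occupation formula,
$$\mathbb E[\langle M\rangle_\zeta-\langle M\rangle_\sigma\mid\mathcal F_\sigma]\le c\min(\alpha w,h_I^2).$$
Now apply (2.2). ∎

A *tree* is a nonempty set $T\subset\bigcup_k\mathcal D_k$ that is closed under taking parents. Put $T_k=T\cap\mathcal D_k$. A *labelling* assigns a vector $z_J\in\mathbb Z^d$ to each $J\in T$. The next lemma allows the tree and the labels to depend on the whole Brownian path.

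**Lemma 2.3.** *Fix $d$ and $\gamma>0$. Suppose that for every $I$, and every choice of labels on $I$ and its ancestors, we are given a variable controlled on $I$. For $I$ in a labelled tree, denote this variable by $\xi_I$. Then there is an integrable $\Xi\ge1$ such that the following holds a.s. For every labelled tree, every $k$ and every $A\ge\Xi$ with*
$$\sum_{J\in T_j}(1+|z_J|)^\gamma\le A2^j\qquad(j\le k),$$
*we have $\sum_{I\in T_k}\xi_I^r\le c(r,d,\gamma)A2^k$ for all $r\ge1$.*

**Proof.** Consider a nonempty $S\subset\mathcal D_k$, with labels on $S$ and its ancestors. Let $B(S)$ be the sum of $1+\log(1+|z_J|)$ over all these intervals. Successive conditioning gives $\mathbb E\exp(c_1\sum_S\xi_I)\le c_2^{|S|}$.

The set $S$ is the last generation of the tree it spans, and there are at most $16^n$ trees with $n$ vertices. So for a large constant $K$ the variable
$$\Xi=1+\sum\exp\Big(c_1\sum_{I\in S}\xi_I-KB(S)\Big)$$
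is integrable, where the outer sum is over all $k$, $S$ and labels. Hence $\sum_S\xi_I\le c(B(S)+\log\Xi)$ for all of these at once.

Let $S$ consist of the $i$ members of $T_k$ with the largest $\xi_I$. It has at most $i$ ancestors in each generation. By Hölder's inequality in each generation,
$$B(S)\le c\sum_{j\le k}i^{1-1/(2r)}(A2^j)^{1/(2r)}\le c\,i\,(A2^k/i)^{1/(2r)}.$$
The same bound holds for $\log\Xi$. So the $i$-th largest value of $\xi_I^r$ is at most $c(A2^k/i)^{1/2}$. Sum over $i\le A2^k$. ∎

For continuous $f$ and a given $p$, define
$$b_k=b_k(f)=2^{k(1-1/p)}\big\|(\operatorname{osc}_If)_{I\in\mathcal D_k}\big\|_{\ell^p}.$$

**Lemma 2.4.** *If $s>1/p$, then $\|(4^{k(s-s_p)}b_k)_k\|_{\ell^q}\le c[f]_{s,p,q}$.*

**Proof.** Let $f_j$ be obtained by averaging $f$ over each interval of $\mathcal D_j$. Jensen's inequality gives $\|f-f_j\|_{L^p}\le2\omega_p(f,4^{-j})$. So the values of the step function $f_{j+1}-f_j$ have $\ell^p$ norm at most $c4^{j/p}\omega_p(f,4^{-j})$. Since $f_j\to f$ uniformly,
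$$4^{k(s-s_p)}b_k\le c\sum_{j\ge k}4^{-(j-k)(s-1/p)}\,4^{js}\omega_p(f,4^{-j}).$$
Convolution with a geometric sequence is bounded on $\ell^q$ for every $q>0$. ∎

## 3. The supremum over Besov balls

Let $f$ be continuous with $\|f\|\le2$. Call $I$ *close* if $I=[0,1]$ or $\inf_I|W-f|\le h_I$. The parent of a close interval is close. Let $N_k$ be the number of close intervals in $\mathcal D_k$. Let $T$ be the tree consisting of $[0,1]$ and all children of close intervals.

We enclose $f$ in windows that change slowly from one generation to the next. For $I=[0,1]$ put $\tau_I=4$ and $y_I=0$. For other $I$, let $\tau_I$ be the least power of $2$ that is at least $\max(\operatorname{osc}_If,\tau_{I'}/8)$, and let $y_I=\tau_I\lfloor f(t_I)/\tau_I\rfloor$. Then
$$\operatorname{osc}_If\le\tau_I\le\tau_{I'}\le8\tau_I,\qquad\tau_I\le2\operatorname{osc}_If+\tau_{I'}/8,\qquad\sup_I|f-y_I|\le2\tau_I.\tag{3.1}$$
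The labels $(\tau_{I'}/\tau_I,\,(y_I-y_{I'})/\tau_I)$ are bounded integer vectors, and they determine the windows.

Let $\xi_I$ be $1$ plus the sum of the four variables of Lemma 2.1 for $(y,y',\tau)=(y_I,y_{I'},\tau_I)$, with $y'=0$ when $I=[0,1]$. Write $\kappa_I$ for the corresponding $\kappa$. The integer $m$ will be fixed in the next proof. With $\Xi$ from Lemma 2.3, put
$$A_k=\max\Big(\Xi,\max_{j\le k}2^{-j}N_j\Big),\qquad\Theta_k=\sum_{I\in T_k}\tau_I,\qquad E_k=\sum_{I\in T_k}\xi_I\sqrt{h_I\tau_I}.$$
Since $|T_j|\le2A_j2^j$, Lemma 2.3 and the Cauchy–Schwarz inequality give
$$\sum_{I\in T_k}\xi_I^r\le c_rA_k2^k,\qquad E_k\le c\sqrt{A_k\Theta_k}.\tag{3.2}$$
Directly from the definitions,
$$D^f(\varepsilon)\le A_n\qquad\text{if }2^{-n-1}<\varepsilon\le2^{-n}.\tag{3.3}$$
Finally, define
$$R_k(f,t)=\sum_{I\in\mathcal D_k}\chi_I\,\ell^{f(t_I)}(I\cap[0,t]),\qquad\chi_I=(1-\operatorname{osc}_If/h_I)_+,$$
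and $R_k=R_k(f,1)$. Each $R_k(f,t)$ is jointly continuous in $(f,t)$.

**Proposition 3.1.** *Almost surely, for all such $f$, all $k\ge0$ and all $n\ge1$,*
$$\Big|R_k-\sum_{I\in T_k}\ell^{y_I}(I)\Big|+\sup_t|R_{k+1}(f,t)-R_k(f,t)|\le cE_k,\tag{3.4}$$
$$A_n\le c\Big(\Xi+\max_{k<n}(R_k+E_k)\Big).\tag{3.5}$$

**Proof.** Only close intervals contribute to $R_k$ and $R_{k+1}$. Let $I\in T_k$. Its term in $R_k(f,t)$, and the sum of the terms of its children in $R_{k+1}(f,t)$, both differ from $\ell^{y_I}(I\cap[0,t])$ by at most
$$c\kappa_I+c\min(1,\tau_I/h_I)\,\ell^{y_I}(I)\le c\xi_I\sqrt{h_I\tau_I}.$$
This proves (3.4).

If $\tau_I\le2^{-m}h_I$, every close descendant of $I$ in $\mathcal D_{k+m}$ is counted by $\nu$ in Lemma 2.1. So there are at most $c_*2^{k+m}\ell^{y_I}(I)+\xi_I$ of them. Otherwise there are at most $4^m\le2^{5m/2}2^k\sqrt{h_I\tau_I}$. Summing over $T_k$ and using (3.2) and (3.4), we get
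$$2^{-k-m}N_{k+m}\le c_*R_k+c(m)E_k+c_12^{-m}A_k,$$
where $c_1$ does not depend on $m$. Fix $m$ with $c_12^{-m}\le\frac12$. Take the maximum over $k\le n-m$, and use $2^{-j}N_j\le2^m$ for $j<m$. This gives (3.5). ∎

**Lemma 3.2.** *Suppose $\|f\|\le1$ and $2^{-k}\sum_{I\in\mathcal D_k}\operatorname{osc}_If\to0$. Suppose also that $R_k(f+y,t)$ converges, uniformly in $|y|\le1$, to a limit $R(f+y,t)$. Then for $\varepsilon<1$,*
$$D^f_t(\varepsilon)=\frac1{2\varepsilon}\int_{-\varepsilon}^\varepsilon R(f+y,t)\,dy,$$
*and $L^f_t$ exists and equals $R(f,t)$.*

**Proof.** For continuous $\varphi$ supported in $[-1,1]$, the occupation formula gives
$$\int\varphi(y)R_k(f+y,t)\,dy=\sum_{I\in\mathcal D_k}\chi_I\int_{I\cap[0,t]}\varphi(W_u-f(t_I))\,du.$$
The right side tends to $\int_0^t\varphi(W_u-f(u))\,du$, because $\sum|I|(1-\chi_I)\to0$. So $y\mapsto R(f+y,t)$ is a continuous occupation density of $W-f$ on $(-1,1)$. ∎

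**Theorem 3.3.** *Fix $p$. Almost surely, for all continuous $f$ with $\|f\|\le2$ and all $n$,*
$$A_n\le c\,\Xi+c\Big(\sum_{k<n}\sqrt{b_k}\Big)^{2p}\quad(p<\infty),\qquad A_n\le c\,\Xi\exp\Big(c\sum_{k<n}\sqrt{b_k}\Big)\quad(p=\infty).\tag{3.6}$$
*Consequently:*

*(i) If $s>s_p$, or $s=s_p$ and $q\le\frac12$, then a.s. $L^f_t$ exists for all $f\in\mathcal B^s_{p,q}$ and $t\le1$, and $D^f(\varepsilon)\le c\,\Xi$ for all these $f$ and all $\varepsilon$.*

*(ii) If $s>s_p$, then a.s. $(f,t)\mapsto L^f_t$ is continuous on $\mathcal B^s_{p,q}\times[0,1]$ for the supremum norm.*

*(iii) The upper bounds in Theorem 1.3 hold for $p>1$.*

**Proof.** Let $\beta_k=2^{k(1-1/p)}\|(\tau_I)_{I\in\mathcal D_k}\|_{\ell^p}$. Then $\beta_0=4$, and (3.1) gives $\beta_k\le2b_k+\beta_{k-1}/2$. Hence
$$\sum_{k<n}\sqrt{\beta_k}\le c+c\sum_{k<n}\sqrt{b_k}.$$
By Hölder's inequality $\Theta_k\le2A_k^{1-1/p}\beta_k$, so
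$$E_k\le cA_k^{1-1/(2p)}\sqrt{\beta_k}.\tag{3.7}$$
Since $R_0\le cE_0$, Proposition 3.1 yields
$$A_n\le c\,\Xi+c\sum_{k<n}A_k^{1-1/(2p)}\sqrt{\beta_k}.$$
For $p<\infty$, use $A_k\le A_n$ and solve for $A_n$. For $p=\infty$, use Gronwall's inequality. This proves (3.6).

In (i)–(iii) we have $p>1$ and $s\ge s_p>1/p$, so Lemma 2.4 applies. In (i) it bounds $\sum_k\sqrt{b_k}$ uniformly over the class, so $A_n\le c\,\Xi$. The $b_k$ and $\beta_k$ are unchanged when $f$ is replaced by $f+y$. By (3.4) and (3.7), $R_k(f+y,t)$ converges uniformly in $|y|\le1$ and $t$. Also $2^{-k}\sum_I\operatorname{osc}_If\le2^{-k/p}b_k\to0$. Lemma 3.2 and (3.3) now give (i).

In (ii) the $b_k$ decay geometrically, uniformly over the class, so the convergence is also uniform in $f$. In (iii), Hölder's inequality gives $\sum_{k<n}\sqrt{b_k}\le cn^{1-1/(2q)}$, and we apply (3.3) and (3.6). ∎

**Corollary 3.4.** *Almost surely, for all $\Lambda\ge1$, all $\varepsilon<1$, and all $\Lambda$-Lipschitz $f,g$ bounded by $1$, the local times exist and*
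$$|L^f-L^g|\le C\Lambda^2\|f-g\|^{1/40},\qquad|D^f(\varepsilon)-L^f|\le C\Lambda^2\varepsilon^{1/40}.$$

**Proof.** Take $p=2$, and allow functions bounded by $2$. Both $b_k$ and $\beta_k$ are at most $c\Lambda2^{-k/2}$. By (3.4), (3.6) and (3.7),
$$|R(f,1)-R_k(f,1)|\le c\,\Xi\Lambda^22^{-k/4}.$$
Let $\delta=\|f-g\|$, which we may assume is at most $1$. Ordinary local time is bounded and $\frac13$-Hölder in space, uniformly in $t\le1$. So $|R_k(f,1)-R_k(g,1)|\le C4^k(\delta^{1/3}+2^k\delta)$. Choose $2^k$ comparable to $\delta^{-1/10}$ and use Lemma 3.2. ∎

We turn to the converse. The curve we construct depends on the future of $W$. However, it is chosen from a small family of adapted curves, so a union bound applies.

**Theorem 3.5.** *Let $p>1$, $s=s_p$, $q>\frac12$ and $\eta\in(0,1]$. Almost surely, for all large $n$ there is a $2^{cn}$-Lipschitz $f$ with $\|f\|\le1$, $[f]_{s,p,q}\le\eta$, and*
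$$L^f\ge c\,n^{2p-p/q}\quad(p<\infty),\qquad L^f\ge\exp(cn^{1-1/(2q)})\quad(p=\infty).$$
*The constants may depend on $\eta$.*

**Proof.** *Step 1. One bump.* Let $\psi(u)=\min(u,1-u)_+$. Let $f$ be adapted with $|f'|\le1/h$, and let $\sigma$ be a stopping time with $W_\sigma=f(\sigma)$. Put $H=[\sigma,\sigma+h^2]$. By (2.1), $L^f(H)/h$ has a bounded conditional exponential moment.

Say that $\sigma$ is *good* if adding $\varphi h\psi((t-\sigma)/h^2)$ to $f$ increases $L^f(H)$ by at least $c_1h\sqrt\varphi$. We claim that there are absolute constants $c_1,c_2,\varphi_0$ such that, for $0<\varphi\le\varphi_0$, this has conditional probability at least $c_2$ given $\mathcal F_\sigma$.

By scaling and Girsanov's theorem, with a density of second moment at most $e$, it suffices to treat $h=1$, $\sigma=0$, $f=0$. Then (2.1) gives
$$L^{\varphi\psi}-L^0\ge2M-\varphi,\qquad M=\int_0^1\mathbf 1_{\{0<W\le\varphi\psi\}}\,dW.$$
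We have $\mathbb EM=0$ and $\mathbb EM^2\ge c\varphi$, and (2.2) gives $\mathbb EM^4\le c\varphi^2$. Therefore $\mathbb EM_+\ge c\sqrt\varphi$. The claim follows from the Paley–Zygmund inequality.

*Step 2. The candidates.* Fix $\lambda_*\in(0,1)$. For $n\le j<2n$ define deterministic numbers, starting from $\lambda_n=\lambda_*$, by
$$h_j=2^{-mj},\quad\varphi_j=\delta n^{-1/q}(1+\lambda_j)^{-1/p},\quad M_j=\Big\lfloor\frac{\lambda_j}{Kh_j}\Big\rfloor,\quad\lambda_{j+1}=\lambda_j(1+c_3\sqrt{\varphi_j}).$$
Here $K$ is large, $c_3$ is small, $m$ is a large integer and $\delta\le\varphi_0$ is small. They are chosen below in this order.

Let $\mathcal C_n=\{0\}$. Suppose $\mathcal C_j$ is a finite family of bounded adapted curves on $[0,\infty)$ with $f(0)=0$ and $|f'|\le1/h_j$. For $f\in\mathcal C_j$ let $\sigma_1=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i+h_j^2$ at which $W=f$. Let $\mathcal C_{j+1}$ consist of the curves
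$$f^U(t)=f(t)+\varphi_jh_j\sum_{i\in U}\psi\big((t-\sigma_i)/h_j^2\big),\qquad f\in\mathcal C_j,\quad U\subset\{1,\dots,M_j\}.$$
These are adapted and have slope at most $2/h_j\le1/h_{j+1}$. For large $n$,
$$\log_2|\mathcal C_j|\le\sum_{i<j}M_i\le2^{2-m}M_j.$$

Fix $f\in\mathcal C_j$. By Step 1, for suitable $K$ the following hold outside an event of probability $2e^{-cM_j}$: at least $c_2M_j/2$ of $\sigma_1,\dots,\sigma_{M_j}$ are good, and
$$L^f[0,\sigma_{M_j}+h_j^2]=\sum_{i\le M_j}L^f[\sigma_i,\sigma_i+h_j^2]<KM_jh_j\le\lambda_j.$$
The constants here do not depend on $m$. For large $m$, a union bound and the Borel–Cantelli lemma show that a.s. both properties hold for all large $n$, all $j$ and all $f\in\mathcal C_j$.

*Step 3. Selection.* Suppose $f\in\mathcal C_j$ and $L^f\ge\lambda_j$. By the last display, all $M_j$ intervals lie in $[0,1]$. Taking $U$ to be the set of good indices gives $L^{f^U}\ge\lambda_{j+1}$, provided $c_3$ is small. So on the event $\{L^0\ge\lambda_*\}$ we obtain $f\in\mathcal C_{2n}$ with $L^f\ge\lambda_{2n}$.

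Since $q>\frac12$, the sequence $\lambda_j$ exceeds $1$ after $o(n)$ steps. After that, $\lambda_j^{1/(2p)}$ increases by at least $cn^{-1/(2q)}$ at each step. For $p=\infty$ the same is true of $\log\lambda_j$. This gives the required size of $L^f$.

The function $g_j$ added at stage $j$ satisfies
$$\|g_j\|_{L^p}+h_j^2\|g_j'\|_{L^p}\le2\varphi_jh_j(M_jh_j^2)^{1/p}\le c\delta n^{-1/q}h_j^{2s}.$$
Hence
$$4^{ks}\omega_p(g_j,4^{-k})\le c\delta n^{-1/q}\min\big(4^{(k-mj)s},\,4^{-(k-mj)(1-s)}\big).$$
Since $0<s<1$, summing over the $n$ stages gives $[f]_{s,p,q}\le c\delta$. This is at most $\eta$ for small $\delta$. Also $\|f\|\le\sum h_j\le1$. Finally, let $\lambda_*$ decrease to $0$ along a sequence. ∎

By Corollary 3.4, with $n$ a small multiple of $\log(1/\varepsilon)$, Theorem 3.5 gives the lower bounds in Theorem 1.3 for $p>1$.

It also gives every infinite case of Theorem 1.2 except $s=p=1$. Indeed, if $s<s_p$, choose $\tilde p\ge p$ with $\tilde p>1$ and $s<s_{\tilde p}$. Then $[f]_{s,p,q}\le c[f]_{s_{\tilde p},\tilde p,\infty}$, and we take $\eta$ small.

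## 4. Curves of bounded variation

For curves of bounded variation, (3.6) gives only $A_n\le Cn^2$. To improve this, we approximate $f$ by affine functions of local time instead of constants.

Keep the notation from the start of Section 3. Let $\operatorname{var}_k$ be the variation of $f$ on the union of the intervals in $T_k$. It is nonincreasing in $k$, and (3.1) gives
$$\Theta_k\le2\operatorname{var}_k+\Theta_{k-1}/2.\tag{4.1}$$
Put $V_n=\Theta_n+4\operatorname{var}_n$. Then $\Theta_k\le V_n$ for all $k\ge n$.

**Proposition 4.1.** *There is an integrable $\Xi'$ such that a.s., for all $n\ge1$ and all continuous $f$ of bounded variation with $\|f\|\le2$,*
$$\max_{n\le k\le2n}|R_k-R_n|\le c\,n^{3/4}\sqrt{AV_n},\qquad\text{where }A=\max(A_{2n},\Xi').$$

**Proof.** Put $B=A/V_n$ and $\mu=n^{3/4}B^{-1/2}$, so that the desired bound is $c\mu A$. By (3.2) and (3.4), $R_k\le cA+c\sqrt{AV_n}$ for $n\le k\le 2n$. We may therefore assume $\mu\le1$, that is, $B\ge n^{3/2}$.

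*Step 1. Tame factors.* Let $F=T_n\cup\dots\cup T_{2n}$. This is a forest whose roots are the members of $T_n$. Call a nonnegative family $(X_I)_{I\in F}$ *tame* if
$$\sum_{I\in T_k}X_I^r\le c_rA2^k\qquad(r\ge1,\ n\le k\le2n),$$
with $c_r$ depending only on $r$. Constants and $(\xi_I)$ are tame, and so are sums, products and powers of tame families.

The adjacency operator of $F$ has norm at most $6$ for the norm $\max_k(2^{-k}\sum_{T_k}|X_I|^r)^{1/r}$. So if $X$ is tame, then so is
$$J\mapsto\sum_I8^{-\operatorname{dist}(I,J)}X_I,\tag{4.2}$$
where the distance between different components is infinite. Below, $X_I$ denotes a tame family that may change from line to line.

By Hölder's inequality, $\sum_FX_Ih_I^{1/4}\tau_I^{3/4}\le cnAB^{-3/4}$. Also $\sum_F\tau_I\le nA/B$. Since $B\ge n$, we obtain the first of the bounds
$$\sum_{I\in F}\big(\tau_I+X_Ih_I^{1/4}\tau_I^{3/4}\big)\le c\mu A,\qquad\sum_{I\in T_k}X_I\sqrt{h_I\tau_I}\le c\mu A.\tag{4.3}$$
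The second follows from the Cauchy–Schwarz inequality.

*Step 2. Slopes.* Let $d_I$ be the increment of $f$ over $I$, and let $u_I=\ell^{y_I}(I)+\tau_I$. For a root put $\alpha_I=u_I+h_I$ and $\theta_I=0$. For other $I\in F$ put
$$\alpha_I=u_I+\alpha_{I'}/16,\qquad r_I=d_I-\theta_{I'}u_I,\qquad\theta_I=\theta_{I'}+r_I/\alpha_I.$$
Then $\alpha_I\theta_I=d_I+\alpha_{I'}\theta_{I'}/16$. By induction, (3.1), (4.2) and the definition of $\xi_I$,
$$\alpha_I|\theta_I|\le2\tau_I,\qquad\tau_I\le\alpha_I\le X_Ih_I+2\tau_I,\qquad\tfrac1{16}\le\alpha_I/\alpha_{I'}\le X_I.\tag{4.4}$$
The last bound is for non-roots, and uses the third variable of Lemma 2.1.

On $I$ define $G_I(t)=f(t_I)+\theta_I\ell^{y_I}[t_I,t]$. Put $\rho_I=\tau_I$ for roots, and otherwise
$$\rho_I=\min\Big(\tau_I,\ \sum_{J:\,J'=I'}|r_J|+|\theta_{I'}|(\kappa_{I'}+\tau_{I'})\Big).$$
For a non-root $I$, the difference $f(t_I)-G_{I'}(t_I)$ is the sum of $r_J+\theta_{I'}(u_J-\ell^{y_{I'}}(J))$ over the siblings $J$ to the left of $I$. Moreover, on $I$ both $G_I$ and $G_{I'}$ stay within $c\tau_I$ of $y_I$, and $|r_I|\le X_I\tau_I$. It follows that
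$$\sup_I|G_I-G_{I'}|\le c\rho_I,\qquad\alpha_I|\theta_I-\theta_{I'}|\le X_I\rho_I.\tag{4.5}$$

*Step 3. Rounding.* The curves $G_I$ are not adapted, so we round them to curves described by labels. Put
$$\zeta_I=\min(\sqrt{\alpha_I\rho_I},h_I),\qquad\bar\zeta_I=\max_{J\in F}8^{-\operatorname{dist}(I,J)}\zeta_J,\qquad w_I=\min(\tau_I,\bar\zeta_I^2/\alpha_I).$$
Then $w_I>0$. By (4.4),
$$1/X_I\le w_I/w_{I'}\le c\ \text{ for non-roots},\qquad\rho_I/w_I\le X_I(1+\tau_I/h_I)^2.\tag{4.6}$$
Round $\alpha_I$ up and $w_I$ down to powers of two, $\hat\alpha_I$ and $\hat w_I$. Define recursively
$$g_I(t)=x_I+\hat\theta_I\ell^{y_I}[t_I,t].$$
Here $x_I$ is a point of $g_{I'}(t_I)+\hat w_I\mathbb Z$ nearest to $f(t_I)$, and $\hat\theta_I$ is a point of $\hat\theta_{I'}+(\hat w_I/\hat\alpha_I)\mathbb Z$ nearest to $\theta_I$. For a root, read $y_I$ for $g_{I'}(t_I)$ and $0$ for $\hat\theta_{I'}$.

We have $|g_I-G_I|\le w_I$ on $I$. So $g_I$ has variation at most $3\tau_I$ and stays within $c\tau_I$ of $y_I$. For a non-root, $|g_I-g_{I'}|\le w_I^*$ on $I$, where $w_I^*$ is a power of two comparable to $w_I+w_{I'}+\rho_I$.

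Add the following coordinates to the label of $I$ from Section 3:

- the two integers that specify $x_I$ and $\hat\theta_I$;
- for a non-root, the base two logarithms of $\hat\alpha_I/\hat\alpha_{I'}$, $\hat w_I/\hat w_{I'}$ and $w_I^*/\hat w_I$;
- for a root, a flag and the base two logarithms of $\hat\alpha_I/h_I$ and $\hat w_I/\tau_I$.

Unused coordinates, including those in generations before $n$, are zero. By (4.4)–(4.6), all coordinates are bounded by $X_I(1+\tau_I/h_I)^2$. Since $\sum_{T_k}\tau_I/h_I\le A2^k$ for $n\le k\le2n$, the hypothesis of Lemma 2.3 holds with $\gamma=\frac14$ and $cA$ in place of $A$.

For any *fixed* labels, the recursion defines continuous adapted curves of bounded variation. Apply Lemma 2.2 on $I$ with $y=y_I$, $\alpha=c\hat\alpha_I$ and $\tau=c\tau_I$. Use it for the pair $(g_I,g_{I'})$ with $w=w_I^*$, and for the pair $(g_I,y_I)$ with $w=c\tau_I$. Let $\Xi'$ be the variable that Lemma 2.3 provides for the resulting controlled variables. Because of the flag, one application covers all $n$.

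For the labels that come from $f$, the three conditions of Lemma 2.2 hold, and the controlled variables are tame. Write $a_I=L^{g_I}(I)$ and, for non-roots, $e_I=|a_I-L^{g_{I'}}(I)|$. We have shown that
$$e_I\le c\tau_I+X_I\bar\zeta_I,\qquad|a_I-u_I|\le c\tau_I+X_I\min(\sqrt{\alpha_I\tau_I},h_I).\tag{4.7}$$
Let $\mathcal E=\sum e_I$. By (4.2) and (4.3),
$$\mathcal E\le c\mu A+\sum_{I\in F}X_I\zeta_I.\tag{4.8}$$

*Step 4. The slopes change little in total.* Put
$$\varphi(x)=B^2(1+B|x|)^{-5/2},\qquad\lambda(\theta;a,d)=\int_0^\theta\varphi(x)(d-xa)\,dx.$$
The function $\lambda$ is linear in $(a,d)$. It satisfies $|\partial_a\lambda|\le c$, and $\lambda\le cB|d|$ when $a\ge0$.

Over the children $I$ of an interval $P$, the numbers $d_I$ add up to $d_P$ and the numbers $L^{g_P}(I)$ add up to $a_P$. The slopes vanish at the roots, and $\sum|d_I|\le V_n$ over the leaves of $F$. Telescoping therefore gives
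$$\sum_{\text{non-roots}}\big[\lambda(\theta_I;a_I,d_I)-\lambda(\theta_{I'};a_I,d_I)\big]\le c(A+\mathcal E).\tag{4.9}$$

Set $Q_I=\alpha_I\int_{\theta_{I'}}^{\theta_I}\varphi(x)(\theta_I-x)\,dx\ge0$. Since
$$d_I-xu_I=\alpha_I(\theta_I-x)+(\alpha_I-u_I)(x-\theta_{I'}),$$
the bracket in (4.9) is at least $Q_I-|a_I-u_I|\,\big|\int_{\theta_{I'}}^{\theta_I}x\varphi(x)\,dx\big|$.

We claim that the square of the last integral is at most $cQ_I/\alpha_I$. By scaling we may check this with $B=1$. Let $H$ be a primitive of $(1+|x|)^{-3/2}$. Then $H$ is bounded, and $|H(\theta)-H(x)|\le c|\theta-x|/(1+|x|)$. So the square is at most
$$(H(\theta_I)-H(\theta_{I'}))^2=2\int_{\theta_{I'}}^{\theta_I}H'(x)(H(\theta_I)-H(x))\,dx\le cQ_I/\alpha_I.$$

Thus the bracket is at least $Q_I/2-c(a_I-u_I)^2/\alpha_I$. By (4.7) and $\alpha_I\ge\tau_I$, the subtracted term is at most $c\tau_I+X_I\min(\tau_I,h_I)$. With (4.3), this gives
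$$\sum Q_I\le c(A+\mathcal E).\tag{4.10}$$

*Step 5. The bound on $\mathcal E$.* By (4.4), $\min(\sqrt{\alpha_I\tau_I},h_I)\le X_I\sqrt{h_I\tau_I}$. So the roots contribute at most $c\mu A$ to (4.8). If $\tau_{I'}>h_{I'}$, then $\zeta_I\le h_I\le ch_I^{1/4}\tau_I^{3/4}$, and (4.3) covers these intervals too.

Suppose $\tau_{I'}\le h_{I'}$. Then $\kappa_{I'}+\tau_{I'}\le X_I\sqrt{h_I\tau_I}$, and (4.4) gives
$$\zeta_I\le X_Ih_I^{1/4}\tau_I^{3/4}+\sum_{J:\,J'=I'}X_J\sqrt{\alpha_J|r_J|}.$$
For these $J$ we have $\alpha_J\le X_Jh_J$. Also $\bar\theta_J=\max(|\theta_J|,|\theta_{J'}|)$ is at most $X_J\tau_J/\alpha_J$. Since $Q_J\ge\varphi(\bar\theta_J)r_J^2/(2\alpha_J)$,
$$\sqrt{\alpha_J|r_J|}\le cB^{-1/2}Q_J^{1/4}\big[\alpha_J(1+B\bar\theta_J)^{5/6}\big]^{3/4}.$$
The expression in square brackets is at most $X_J\big(h_J+h_J^{1/6}(B\tau_J)^{5/6}\big)$. By Hölder's inequality, its sum over $F$ is at most $cnA$, even after multiplication by a tame factor.

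One more use of Hölder's inequality, with (4.8) and (4.10), gives
$$\mathcal E\le c\mu A+cB^{-1/2}(A+\mathcal E)^{1/4}(nA)^{3/4}\le c\mu A(1+\mathcal E/A)^{1/4}.$$
Since $\mu\le1$, we conclude that $\mathcal E\le c\mu A$.

*Step 6. Conclusion.* By (3.4), (4.3) and (4.7), $|R_k-\sum_{T_k}a_I|\le c\mu A$ for $n\le k\le2n$. Also
$$\Big|\sum_{T_k}a_I-\sum_{T_n}a_I\Big|\le\mathcal E+\sum_{I\in F\text{ not close}}a_I.$$
We have $|g_I-f|\le c\tau_I$ on $I$. So if $I$ is not close, then $a_I=0$ unless $h_I\le c\tau_I$. In that case (4.7) gives $a_I\le c\tau_I+X_Ih_I^{1/4}\tau_I^{3/4}$. By (4.3) the last sum is at most $c\mu A$. ∎

Put $n_i=2^i$, $x_i=2^{n_i}$ and $\Phi_i=\Phi(x_i)/x_i$. Since $\Phi(x)/x$ is nondecreasing, (1.1) is equivalent to
$$\sum_in_i^{3/2}/\Phi_i<\infty.\tag{4.11}$$

**Theorem 4.2.** *(i) Almost surely, $D^f(\varepsilon)\le C+c(\log1/\varepsilon)^{3/2}$ for all $f\in\mathcal B^1_{1,\infty}$ and $\varepsilon<1$.*

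*(ii) If (1.1) holds, then a.s. $L^f$ exists for all $f\in\mathcal O_\Phi$, and $f\mapsto L^f$ is bounded and continuous on $\mathcal O_\Phi$.*

**Proof.** In both cases the total variation is bounded over the class. By (4.1), so are the $\Theta_k$ and $V_n$. Combine (3.2), (3.5) and Proposition 4.1, using $R_0+R_1\le c\,\Xi$, and solve the resulting quadratic inequality. This gives
$$A_{n_J}\le C+c\Big(\sum_{j<J}n_j^{3/4}\sqrt{V_{n_j}}\Big)^2.\tag{4.12}$$
In particular $A_n\le C+cn^{3/2}$, and (3.3) gives (i).

For (ii), consider all curves $f+y$ with $f\in\mathcal O_\Phi$ and $|y|\le1$. By the bound just proved, the intervals of $T_k$ have total length at most $2A_k2^{-k}\le C2^{-3k/4}$. Therefore
$$\operatorname{var}_k\le C2^{-k/4}+\int|f'|\,\mathbf 1_{\{|f'|>2^{k/2}\}}.$$
Let $v_i=\int|f'|\mathbf 1_{\{x_i<|f'|\le x_{i+1}\}}$, so that $\sum v_i\Phi_i\le1$. Iterating (4.1) from $n_j/2$ to $n_j$ gives
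$$V_{n_j}\le C2^{-n_j/8}+c\sum_{i\ge j-2}v_i\qquad(j\ge2).$$
Hence, by the Cauchy–Schwarz inequality,
$$\sum_{j\ge J}n_j^{3/4}\sqrt{V_{n_j}}\le C\sum_{j\ge J}n_j^{3/4}2^{-n_j/16}+c\Big(\sum_{i\ge J-2}n_i^{3/2}/\Phi_i\Big)^{1/2}.$$
This tends to $0$ as $J\to\infty$, uniformly over our curves. By (4.12), the $A_n$ are uniformly bounded. By Proposition 4.1, the $R_k$ converge uniformly. Lemma 3.2 completes the proof. ∎

## 5. Sharpness of the integral test

Geometric variables in this section take values in $\{0,1,2,\dots\}$. Let $G_x$, $x\ge0$, be independent random walks started at $0$ whose increments are geometric with mean $1$. Thus $G_x(i)$ is the number of heads before the $i$-th tail in a sequence of fair coin tosses.

**Lemma 5.1.** *Let $a\ge0$ and $H\ge1$ be integers. Put $\delta_x=(a+1)^2$ for $0\le x<H$, and $\delta_x=-a^2$ for $H\le x<2H$. Let $Z_0=0$ and $Z_{x+1}=(G_x(Z_x)+\delta_x)_+$. Then $\mathbb P(Z_{2H}=0)\ge p_0$, for an absolute constant $p_0>0$.*

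**Proof.** A generating function computation shows that $j$ independent iterations of $z\mapsto G(z+b)$, started at $0$, produce a sum of $b$ independent geometric variables of mean $j$. So $Z_H$ is a sum of $(a+1)^2$ independent variables, each equal to $1$ plus a geometric variable of mean $H-1$.

For $z'\ge0$, we have $(G_x(z)-a^2)_+\le z'$ exactly when $z$ is at most the number of tails before head number $z'+a^2+1$. Working backwards from $2H$, we find that $\{Z_{2H}=0\}=\{Z_H\le Z^*\}$. Here $Z^*$ is independent of $Z_H$, and is a sum of $a^2+1$ independent geometric variables of mean $H$.

The number $(a+1)^2H$ is the mean of $Z_H$, and it exceeds the mean of $Z^*$ by at most two standard deviations. For large $a$, the Berry–Esseen theorem bounds $\mathbb P(Z_H\le(a+1)^2H\le Z^*)$ below, uniformly in $H$. (When $H=1$, $Z_H$ is constant.) For bounded $a$, note that each summand of $Z_H$ is at most $H$ with probability at least $\frac12$. A single summand of $Z^*$ is at least $(a+1)^2H$ with probability at least $e^{-(a+1)^2}$. ∎

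Fix $\varepsilon>0$, $N=2^n$ and an integer $\rho_0\ge0$. Let $\sigma_0=0$. Let $\sigma_{x+1}$ be the time at which $W$ completes its $(\rho_0+1)$-th upcrossing of $[x\varepsilon,(x+1)\varepsilon]$ after $\sigma_x$. We call $[0,\sigma_N]$ a *run*.

A *staircase* is a function equal to $x\varepsilon$ on $[\sigma'_x,\sigma'_{x+1})$, where $0=\sigma'_0<\dots<\sigma'_N=\sigma_N$. Its *yield* is
$$\sum_{x<N}\ell^{x\varepsilon}[\sigma'_x+\varepsilon^2,\sigma'_{x+1}],$$
with empty intervals contributing $0$.

**Lemma 5.2.** *Suppose either that $\rho_0=0$ and $\Gamma=n^{3/2}$, or that $n^{3/2}\le\rho_0\le n^{11}$ and $\Gamma=n^{3/4}\sqrt{\rho_0}$. For large $n$, with probability at least $1-\exp(-2^{n/4})$ there is a staircase with yield at least $2\varepsilon N(\rho_0+c\Gamma)$.*

**Proof.** *Step 1. Paths.* Consider the simple random walk embedded in $W$ at spacing $\varepsilon$. Let $G_x(i)$ be the number of up-steps from $x$ before the $i$-th down-step from $x$. These have the joint law described above.

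Suppose that nonnegative integers $Y_x$ and $\rho(x)$ satisfy
$$Y_0=0,\qquad Y_{x+1}\ge G_x(Y_x)+\rho(x)\qquad(0\le x<N).\tag{5.1}$$
For $x\ge1$, let $\sigma'_x$ be the time at which the $(Y_x+1)$-th up-step from $x-1$ is completed. By that time there have been $Y_x$ down-steps and $G_x(Y_x)$ up-steps from $x$. So $\sigma'_{x+1}>\sigma'_x$, and there are at least $\rho(x)+1$ up-steps from $x$ between these two times.

If $\rho\equiv\rho_0$ and equality holds in (5.1), then $\sigma'_x=\sigma_x$. Starting from this case, we will increase the average of $\rho$ while preserving (5.1) and $Y_N$.

*Step 2. Modifications.* Let $m$ be a large absolute integer and $J=\lfloor n/2m\rfloor$. At stage $j$, for $J\le j<2J$, divide $\{0,\dots,N-1\}$ into $2^{mj}$ equal blocks. The current $\rho$ will be constant on each block. A deterministic rule, given in Step 3, uses this value either to *freeze* the block or to assign it an integer $a\ge0$ with $a^2\le\rho$.

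On an unfrozen block let $\delta_x$ be $(a+1)^2$ on the first half and $-a^2$ on the second. Start with $Z=0$ at the left end and put
$$Z_{x+1}=\big(G_x(Y_x+Z_x)-G_x(Y_x)+\delta_x\big)_+.$$
The block *succeeds* if $Z=0$ after its last step. To *modify* the block, replace $\rho(x)$ by $\rho(x)+\delta_x$ and $Y_x$ by $Y_x+Z_x$ for $x$ in the block. This leaves $Y$ unchanged at the block boundaries. Modifying successful blocks preserves (5.1).

Fix a *history*, that is, a list of the unfrozen blocks modified at the earlier stages, whether or not they succeeded. The history determines $\rho$. It also defines a path $Y$ such that $Y_x$ depends only on $G_y$ for $y<x$. By Lemma 5.1, each unfrozen block succeeds with conditional probability at least $p_0$, given everything to its left. So if at least half the blocks are unfrozen, then at least a fraction $p_0/4$ of all blocks succeed, except with probability $\exp(-c2^{mj})$.

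There are at most $\exp(2^{1-m}2^{mj})$ histories. For large $m$, the conclusion therefore holds for all histories and all stages, except with probability $\exp(-2^{n/3})$. On this event we modify exactly the successful blocks at each stage.

*Step 3. The rules.* Suppose $\rho_0\ge n^{3/2}$. Freeze the blocks with $\rho<\rho_0/2$, and take $a=\lfloor\frac14\sqrt{\rho_0}\,J^{-1/4}\rfloor$ on the others. For a fixed Brownian path and a uniformly random $x$, the successive values of $\rho(x)$ form a submartingale. Its increments are bounded by $(a+1)^2\le\rho_0/(4\sqrt J)$. By Chebyshev's inequality, at most a quarter of the blocks are frozen at any stage. A modification raises the average over its block by $a+\frac12$. So the final average of $\rho$ is at least $\rho_0+cJa\ge\rho_0+c\Gamma$.

Suppose $\rho_0=0$. Freeze nothing, and take $a=\lfloor u/2\rfloor$, where $u=(1+\rho)^{1/3}$. Then $a^2\le\rho$, $2a+1\ge u/2$ and $a+1\le u$. Taylor's formula gives
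$$(u^3+(a+1)^2)^{2/3}+(u^3-a^2)^{2/3}-2u^2\ge\frac{2(2a+1)}{3u}-\frac{(a+1)^4+2a^4}{9u^4}\ge\frac15.$$
So the average of $(1+\rho)^{2/3}$ increases by at least $c$ at each stage. By Jensen's inequality, the final average of $\rho$ is at least $cn^{3/2}$ for large $n$.

*Step 4. The yield.* Our staircase is determined by the numbers $k_x\ge1$ of up-steps from $x$ during $[\sigma'_x,\sigma'_{x+1}]$. Fix any such sequence, with sum $kN$. The corresponding $\sigma'_x$ are stopping times.

The local time on the whole staircase is then a sum of $kN$ independent exponentials of mean $2\varepsilon$. Each of the $N$ omitted initial pieces carries $\varepsilon$ times a variable with a bounded conditional exponential moment. So, except with probability $2(ek)^{-3N}$, the yield is at least
$$2\varepsilon N\big(k-c\sqrt{k\log(ek)}\big).$$
There are at most $(ek)^N$ sequences with sum $kN$. Hence this bound holds for all sequences, except with probability $e^{-N}$.

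The bound is increasing for large $k$. At $k=\rho_0+c\Gamma$ the square root term is $o(\Gamma)$. This proves the lemma. ∎

**Proposition 5.3.** *Let $n$ be large, $\lambda\le n$, and $n^{-10}\le v\le\frac14\lambda n^{-3/2}$. Let $\mathcal K(n,v)$ be the set of $2^{4n}$-Lipschitz $g$ with $g(0)=0$, $\|g\|\le2^{-n}$ and variation at most $2v$. Outside an event of probability $\exp(-2^{n/5})$, if $L^0\ge\lambda$ then there is $g\in\mathcal K(n,v)$ with*
$$L^g\ge\lambda+cn^{3/4}\sqrt{\lambda v}.$$

**Proof.** Take $\varepsilon=4^{-n}$, $\rho_0=\lfloor\lambda/2v\rfloor-3$ and $M=\lfloor v2^n\rfloor$. Then $n^{3/2}\le\rho_0\le n^{11}$. Perform $M$ runs, each beginning at the first zero of $W$ after the previous run ends.

We first estimate the local time at $0$ used by a run. The process
$$\ell^0[0,t]-\ell^{x\varepsilon}[0,t]-2\min((W_t)_+,x\varepsilon)$$
is a martingale, and its last term has the same value at $\sigma_x$ and $\sigma_{x+1}$. Hence $\mathbb E\,\ell^0[0,\sigma_N]=2\varepsilon N(\rho_0+1)$. From any stopping time, the conditional mean of what remains is at most $2\varepsilon N(\rho_0+2)$. So (2.2) gives an exponential tail on this scale.

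By Bernstein's inequality, except with probability $\exp(-cM/\rho_0^2)$, the $M$ runs use local time at most $2\varepsilon NM(\rho_0+2)<\lambda$ at $0$. If $L^0\ge\lambda$, they therefore all end before time $1$.

Let $g_0$ be the staircase from Lemma 5.2 on each run, and $0$ at all other times, including negative times. Put
$$g(t)=\varepsilon^{-2}\int_{t-\varepsilon^2}^tg_0(u)\,du.\tag{5.2}$$
Then $g\in\mathcal K(n,v)$, and $g=g_0$ on the intervals that make up the yields. Since $v-2^{-n}\le\varepsilon NM\le v$,
$$L^g\ge2\varepsilon NM\big(\rho_0+cn^{3/4}\sqrt{\rho_0}\big)\ge\lambda+cn^{3/4}\sqrt{\lambda v}.$$
The exceptional probabilities add up to at most $\exp(-2^{n/5})$. ∎

**Theorem 5.4.** *(i) Almost surely, the supremum of $L^f$ over the Lipschitz members of $\mathcal B^1_{1,\infty}$ is infinite, and the lower bound in Theorem 1.3 holds for $p=1$.*

*(ii) If (1.1) fails, then a.s. the supremum of $L^f$ over the Lipschitz members of $\mathcal O_\Phi$ is infinite.*

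**Proof.** (i) Fix a rational $\delta\in(0,1)$, and work on the event that $W$ hits $\delta$ before time $1$. Apply Lemma 5.2 with $\rho_0=0$ and $\varepsilon=\delta2^{-n}$. The run ends when $W$ first hits $\delta$. Keep the staircase constant afterwards and smooth it by (5.2).

By the Borel–Cantelli lemma, for all large $n$ we obtain a $\delta^{-2}4^n$-Lipschitz $g\in\mathcal B^1_{1,\infty}$ with $L^g\ge c\delta n^{3/2}$. Corollary 3.4 gives $D^g(\varepsilon')\ge L^g-1$ for all $\varepsilon'\le2^{-200n}$, once $n$ is large. Letting $\delta\downarrow0$ proves (i).

(ii) Put $\gamma_i=\min(1,n_i^{3/2}/\Phi_{i+3})$. Since (4.11) fails, $\sum\gamma_i=\infty$. Let $m$ be a large absolute integer. The sum still diverges if we keep only the $i$ with $\gamma_i\ge1/n_i$ in a suitable residue class modulo $m$.

Fix $\lambda_*\in(0,1)$ and $S\ge1/\lambda_*$. Choose a finite set $\mathcal I$ of such indices, all exceeding a large $i_0$, with $S\le\sum_{\mathcal I}\gamma_i\le2S$. For $i\in\mathcal I$ set
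$$v_i=\frac{\gamma_i^2}{8Sn_i^{3/2}},\qquad\lambda_i=\lambda_*+c_1\sqrt{\lambda_*/S}\sum_{j\in\mathcal I,\ j<i}\gamma_j.$$
For large $i_0$, Proposition 5.3 applies to $(n_i,\lambda_i,v_i)$. For small $c_1$, the gain it provides is at least $2c_1\gamma_i\sqrt{\lambda_*/S}$.

Let $\mathcal N_i$ be a deterministic $2^{-500n_i}$-net in $\mathcal K(n_i,v_i)$. By the usual entropy bound for Lipschitz functions, we may take $\log|\mathcal N_i|\le2^{cn_i}$.

Consider the sums $f=\sum_{j\in\mathcal I,\,j<i}g_j$ with $g_j\in\mathcal N_j$. Both the logarithm of their number and their Lipschitz constants are at most $2^{cn_i/2^m}$. By the Cameron–Martin formula and the Cauchy–Schwarz inequality, any measurable set $E$ of paths satisfies
$$\mathbb P(W-f\in E)\le\exp\big(\tfrac12\|f'\|_{L^2}^2\big)\,\mathbb P(W\in E)^{1/2}.$$
So for large $m$, the conclusion of Proposition 5.3 holds for $W-f$, simultaneously for all these $f$ and all $i\in\mathcal I$, with probability tending to $1$ as $i_0\to\infty$.

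By Corollary 3.4, replacing $g\in\mathcal K(n_i,v_i)$ by a nearest point of $\mathcal N_i$ changes $L^{f+g}$ by at most $C2^{-n_i}$. With probability tending to $1$, this is less than half the gain for every $i\in\mathcal I$. On these events and on $\{L^0\ge\lambda_*\}$, induction produces $f=\sum_{i\in\mathcal I}g_i$ with $g_i\in\mathcal N_i$ and
$$L^f\ge c_1\sqrt{\lambda_*S}.$$

It remains to check that $f\in\mathcal O_\Phi$. Clearly $\|f\|\le1$. At a given time let $u=\sum|g_i'|$, and let $j$ be the least index in $\mathcal I$ with $u\le x_{j+3}=2^{8n_j}$. Since $|g_i'|\le2^{4n_i}$, the indices $i<j$ contribute at most $u/2$ to the sum. Therefore
$$\Phi(|f'|)\le\Phi_{j+3}\,u\le2\sum_i\Phi_{i+3}|g_i'|.$$
Integrating gives
$$\int_0^1\Phi(|f'|)\le4\sum_i\Phi_{i+3}v_i\le\frac1{2S}\sum_i\gamma_i\le1.$$
Now let $i_0\to\infty$, then $S\to\infty$, and finally $\lambda_*\to0$. ∎
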